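\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hb}{\hbar}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trh}{\operatorname{Tr}_\hbar}
\newcommand{\FL}{\mathfrak{L}_\hbar}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
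\newcommand{\CK}{\mathcal{K}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Weyl}{\mathbf{Weyl}}
\newcommand{\Wig}{\mathbf{Wig}}

\title[Semi-classical limit of scattering states for large data]{Semi-classical limit of scattering states for the Hartree equation with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional Hartree equation in the semi-classical regime, for data of arbitrary size and interactions $\pm|x|^{-a}$ with $1\le a<2$. This includes the Coulomb and Newton potentials. Assuming only bounds on the operator norm, the mass and the kinetic energy, we show that every solution has a (modified) scattering state, which describes its radiated part and is approached weakly at a rate independent of $\hbar$ (Theorem \ref{thm:states}). As $\hbar\to0$, these states converge to the scattering state of a solution to the Vlasov equation (Theorem \ref{thm:limit}). For $a=1$ and either sign, the convergence is strong, locally in phase space and uniformly in time (Theorem \ref{thm:strong}). For repulsive interactions with $3-\sqrt3<a<2$ and data of finite variance, all the mass is radiated and the density decays at the free rate, uniformly in $\hbar$ (Theorem \ref{thm:complete}). This yields large-data scattering for the Vlasov--Riesz system (Corollary \ref{cor:vlasov}). The main tool is a trace-norm commutator estimate which requires no decay of the density.
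\end{abstract}

\maketitle

\section{Introduction}

Does the passage from quantum to classical mean-field dynamics commute with the limit $t\to\infty$? For the Hartree and Vlasov equations, positive answers are known for small perturbations of the vacuum or of a stable homogeneous state. Here we treat localized data of any size. A large solution need not disperse, so its scattering state is understood as the description of the part that escapes freely. We prove that the quantum and classical descriptions agree, and we give conditions under which they account for the whole solution.

\subsection{Nonlinear Hartree equation}
Let $\hb\in(0,1]$ and $P=-i\hb\na$. We consider
\begin{equation}\label{eq:NLH}
i\hb\partial_t\ga^\hb=\Big[\tfrac12|P|^2+\Phi^\hb,\ga^\hb\Big],\qquad \Phi^\hb=w*\rho^\hb,\qquad \rho^\hb(t,x)=(2\pi\hb)^3\ga^\hb(t,x,x),
\end{equation}
where $\ga^\hb(t)$ is a non-negative trace-class operator on $L^2(\R^3)$.

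For fixed $\hb$ and small data, scattering is proved in \cite{PS} for short-range $w$, and modified scattering in \cite{NY} for the Coulomb potential. For a single large wave function with repulsive short-range interaction, scattering in $L^2$ goes back to \cite{TY,HT}. When bound states are present, Tao \cite{Tao} and Soffer and collaborators \cite{SW,LiuS} split large solutions of nonlinear Schr\"odinger equations into a free wave and a remainder. These arguments rely on the dispersion of individual wave functions, which is lost as $\hb\to0$.

\subsection{Vlasov equation}
The classical counterpart of \eqref{eq:NLH} is
\begin{equation}\label{eq:V}
\partial_tf+p\cdot\na_qf-\na\Phi\cdot\na_pf=0,\qquad \Phi=w*\rho_f,\qquad\rho_f=\int_{\R^3}f\,dp .
\end{equation}
By a \emph{solution} we mean a bounded distributional solution $f\ge0$ on $[0,\infty)\times\R^6$ which is weakly continuous in time and satisfies $\sup_t\iint(1+|p|^2)f(t)<\infty$.

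Small solutions decay and scatter, with a logarithmic correction in the Coulomb case \cite{BD,CH,CK,IPWW,HK}. For large data with repulsive Coulomb interaction, the pseudo-conformal identity gives non-optimal decay \cite{IR,Per}, and the precise behavior is known under spherical symmetry \cite{Horst,Pan}. For more singular interactions in three dimensions, we know of no large-data scattering theorem. See \cite{Kat} for the state of the large-data Cauchy problem.

\subsection{Semi-classical limit}
On bounded time intervals, \eqref{eq:V} was derived from \eqref{eq:NLH} in \cite{LP,MM}, and with strong quantitative convergence in \cite{LS}. Global-in-time estimates for concentrated data appear in \cite{Laf}.

Hadama and Hong \cite{HH1} proved that quantum scattering states converge weakly to classical ones for small data and $w=\pm|x|^{-a}$ with $1<a<\frac53$. In \cite{HH2} they obtained strong convergence at the rate $\hb^2$ for small smooth data in the same range. Hadama \cite{Had} proved uniform small-data decay for smooth long-range potentials, and asked whether modified scattering states also converge. Perturbations of homogeneous states are treated in \cite{Smith,BGLN}; see also \cite{Cav} for a related coupled system. The proofs in \cite{HH1,HH2,Had} start from a bootstrap for the decay of $\rho^\hb$. This needs smallness, and for large attractive data there need not be any decay.

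\subsection{Basic notations}
We write $\Trh=(2\pi\hb)^3\Tr$, $\rho_\ga(x)=(2\pi\hb)^3\ga(x,x)$ and $\|T\|_{\FL^\alpha}=(2\pi\hb)^{3/\alpha}\|T\|_{\FS^\alpha}$, where $\FS^\alpha$ is the Schatten class. The Weyl quantization is the operator with kernel
\[
\Weyl[\ph](x,x')=\frac1{(2\pi\hb)^3}\int_{\R^3}\ph\Big(\frac{x+x'}2,p\Big)e^{ip\cdot(x-x')/\hb}dp .
\]
It is unitary from $L^2(\R^6)$ onto $\FL^2$, and its inverse is the Wigner transform $\Wig$. Test functions are real unless stated otherwise, so that $\langle\Wig[\ga],\ph\rangle=\Trh(\ga\Weyl[\ph])$ for self-adjoint $\ga$. We denote by $\|\ph\|_*$ a Schwartz norm whose order is an absolute constant, possibly different in each line.

Fix a radial $\chi\in C_c^\infty(\R^3;[0,1])$ with $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$. We split
\[
w=w_{<r}+w_{>r},\qquad w_{<r}=\chi(\cdot/r)\,w .
\]
Finally, $\|V\|_{\CA^m}=\||k|^m\widehat V(k)\|_{L^1}$. This quantity dominates $\|\na^mV\|_{L^\infty}$.

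\section{Main results}

Throughout the paper,
\begin{equation}\label{eq:w}
w(x)=\frac{\kappa}{|x|^a},\qquad\kappa\in\{+1,-1\},\qquad 1\le a<2,
\end{equation}
and the initial data satisfy, for an \emph{arbitrary} constant $M\geq1$,
\begin{equation}\label{eq:data}
0\le\ga_0^\hb\le M,\qquad\Trh\big((1+|P|^2)\ga_0^\hb\big)\le M .
\end{equation}
Implicit constants may depend on $a$ and $M$, but not on $\hb$ or $t$ unless this is indicated. The solution of \eqref{eq:NLH} is global. It has the form $\ga^\hb(t)=\CU_\Phi(t)\ga_0^\hb\,\CU_\Phi(t)^*$, where $\CU_\Phi$ is the propagator of $\frac12|P|^2+\Phi^\hb(t)$; see Section \ref{sec:apriori}.

If $a>1$, we compare solutions with the free flow and put $\Psi=0$. If $a=1$, we use a phase correction of Dollard type \cite{Dol}. Given a density $\rho$, we put $\Psi=0$ for $t\le1$ and
\begin{equation}\label{eq:Psi}
\Psi(t,p)=\int_1^t\big(w_{>s^{5/6}}*\rho(s)\big)(sp)\,ds\qquad(t\ge1).
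\end{equation}
Let $\Psi^\hb$ be the phase of $\rho^\hb$, and $\Psi$ that of $\rho_f$. The comparison dynamics are
\[
\CU_D(t)=e^{-\frac i\hb(\frac t2|P|^2+\Psi^\hb(t,P))},\qquad\CD_t(q,p)=\big(q+tp+\na\Psi(t,p),\,p\big),
\]
and the profiles are
\[
\wt\ga^\hb(t)=\CU_D(t)^*\ga^\hb(t)\,\CU_D(t),\qquad g(t)=f(t)\circ\CD_t .
\]
We state everything for $t\to+\infty$; negative times are symmetric.

\subsection{Uniform scattering estimates for the nonlinear Hartree equation}

\begin{theorem}[Scattering states for large data]\label{thm:states}
Assume \eqref{eq:w} and \eqref{eq:data}. The strong limit $\Omega^\hb=\lim_{t\to\infty}\CU_\Phi(t)^*\CU_D(t)$ exists. The scattering state $\ga_+^\hb:=(\Omega^\hb)^*\ga_0^\hb\,\Omega^\hb$ satisfies
\begin{equation}\label{eq:rate}
\big|\big\langle\Wig[\wt\ga^\hb(t)-\ga_+^\hb],\ph\big\rangle\big|\ls t^{-\delta}\|\ph\|_*\qquad(t\ge1),
\end{equation}
where $\delta=\min\{a-1,\frac13\}$ if $a>1$, and $\delta=\frac1{12}$ if $a=1$.
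\end{theorem}

\begin{remark}
The operator $\Omega^\hb$ is an isometry. Let $Q$ be the projection onto its range. Then
\[
\big\|\CU_\Phi(t)\,Q\ga_0^\hb Q\,\CU_\Phi(t)^*-\CU_D(t)\ga_+^\hb\,\CU_D(t)^*\big\|_{\FL^1}\to0,
\]
while $\CU_D(t)^*\CU_\Phi(t)u\wk0$ whenever $Qu=0$. Thus $\ga_+^\hb$ describes exactly the radiation emitted by the solution.
\end{remark}

For repulsive short-range interactions, there is nothing besides radiation.

\begin{theorem}[Uniform asymptotic completeness]\label{thm:complete}
Let $\kappa=1$ and $1<a<2$. Assume \eqref{eq:data} and $\Trh(|x|^2\ga_0^\hb)\le M$.
\begin{enumerate}
\item[$(i)$] For each $\hb$, we have $\|\wt\ga^\hb(t)-\ga^\hb_+\|_{\FL^1}\to0$ as $t\to\infty$.
\item[$(ii)$] If $a>3-\sqrt3\approx1.27$, then $\theta:=\frac{6a-a^2-6}{3-a}>0$. For all $t\ge0$ and $L\ge1$,
\begin{align}
\Trh\big(\one_{|x|\ge L}\,\wt\ga^\hb(t)\big)&\ls L^{-\theta},\label{eq:tight}\\
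\|\rho^\hb(t)\|_{L^\alpha}&\ls_\alpha\langle t\rangle^{-3(1-1/\alpha)}\qquad\big(1\le\alpha<1+\tfrac\theta3\big).\label{eq:decay}
\end{align}
\end{enumerate}
\end{theorem}

Part $(i)$ is the analogue for density matrices of a theorem in \cite{HT}. The new point is part $(ii)$, which is uniform in $\hb$. The rate in \eqref{eq:decay} is that of the free flow.

\subsection{Semi-classical limit of quantum scattering states}
We use the convention $\wt\ga^\hb(\infty)=\ga_+^\hb$ and $g(\infty)=f_+$.

\begin{theorem}[Semi-classical limit for large data]\label{thm:limit}
Assume \eqref{eq:w} and \eqref{eq:data}. Let $\hb_j\to0$ and $\Wig[\ga_0^{\hb_j}]\wk f_0$ in $L^2(\R^6)$. After passing to a subsequence, there are a solution $f$ of \eqref{eq:V} with $f(0)=f_0$ and a non-negative $f_+\in L^1\cap L^\infty(\R^6)$ with the following properties.
\begin{enumerate}
\item[$(i)$] $\Wig[\ga^{\hb_j}(t)]\wk f(t)$ for every $t\geq0$, and $|\langle g(t)-f_+,\ph\rangle|\ls t^{-\delta}\|\ph\|_*$ for $t\ge1$.
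\item[$(ii)$] For every $\ph\in L^2(\R^6)$,
\[
\lim_{j\to\infty}\ \sup_{0\le t\le\infty}\big|\big\langle\Wig[\wt\ga^{\hb_j}(t)]-g(t),\ph\big\rangle\big|=0 .
\]
In particular, $\Wig[\ga_+^{\hb_j}]\wk f_+$ in $L^2(\R^6)$.
\item[$(iii)$] Under the assumptions of Theorem \ref{thm:complete} $(ii)$, we have $\iint f_+=\iint f_0$ and $g(t)\to f_+$ in $H^{-1}(\R^6)$. Moreover, $\rho_f$ obeys \eqref{eq:decay}.
\end{enumerate}
\end{theorem}

In other words, the following diagram commutes with no restriction on the size of the data:
\[
\begin{CD}
\ga_0^\hb @>>> \wt\ga^\hb(t) @>{t\to\infty}>> \ga_+^\hb\\
@V{\hb\to0}VV @VVV @VV{\hb\to0}V\\
f_0 @>>> g(t) @>{t\to\infty}>> f_+
\end{CD}
\]
For the Coulomb and Newton potentials, the convergence is strong.

\begin{theorem}[Strong convergence for $a=1$]\label{thm:strong}
In Theorem \ref{thm:limit}, let $a=1$ and $\kappa=\pm1$, and suppose that $\Wig[\ga_0^{\hb_j}]\to f_0$ strongly in $L^2(\R^6)$.
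\begin{enumerate}
\item[$(i)$] We have $g(t)\to f_+$ in $L^2_{\rm loc}(\R^6)$. For every $\ph\in C_c^\infty(\R^6)$,
\[
\lim_{j\to\infty}\ \sup_{0\le t\le\infty}\big\|\Wig\big[\wt\ga^{\hb_j}(t)\Weyl[\ph]\big]-\ph\, g(t)\big\|_{L^2}=0 .
\]
\item[$(ii)$] If $\iint f_+=\iint f_0$, then
\[
\lim_{j\to\infty}\ \sup_{0\le t\le\infty}\big\|\Wig[\wt\ga^{\hb_j}(t)]-g(t)\big\|_{L^2}=0 .
\]
The hypothesis holds, for instance, if $\kappa=1$ and the $\ga_0^{\hb_j}$ commute with rotations.
\end{enumerate}
\end{theorem}

\begin{remark}
$(i)$ The proof shows that $f_+=f_0\circ Z_+^{-1}$, where $Z_+$ is a measure-preserving bijection from the set of escaping particles onto $\R^6$. So $f_0>0$ a.e.\ implies $f_+>0$ a.e., even in the gravitational case.

$(ii)$ If $a=1$ and $f_0\in C_c^1$, then $f$ is the classical solution $\bar f$ of \cite{Pf}, and no subsequence is needed. Indeed, $f-\bar f$ is transported by the flow of $f$ (Section \ref{sec:classical}) with the source $\na(\Phi-\bar\Phi)\cdot\na_p\bar f$. This source has $L^1$ norm at most $C(t)\|f-\bar f\|_{L^1}$, and Gronwall's inequality applies as in \cite{LS}.
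\end{remark}

\begin{remark}[What is not proved]
For attractive interactions, $f_+$ can have less mass than $f_0$: a compactly supported steady state does not radiate. For repulsive interactions with $1\le a\le3-\sqrt3$, we do not prove $\iint f_+=\iint f_0$, except in the symmetric case of Theorem \ref{thm:strong}. For $a>1$ the convergence is weak, and we do not claim that $f$ is unique. Unlike the small-data theorem in \cite{HH2}, our results give no rate in $\hb$.
\end{remark}

\subsection{Large-data scattering for the Vlasov equation}
Following the approach of \cite{HH1}, we deduce a classical theorem by quantizing the data.

\begin{corollary}\label{cor:vlasov}
Let $w=|x|^{-a}$ with $3-\sqrt3<a<2$. Let $f_0\ge0$ be bounded, with $\iint(1+|q|^2+|p|^2)f_0<\infty$. Then \eqref{eq:V} has a global solution $f$ with $f(0)=f_0$ whose density obeys \eqref{eq:decay}, and there is $f_+\ge0$ such that
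\[
f(t,q+tp,p)\to f_+(q,p)\ \text{ in }H^{-1}(\R^6),\qquad\iint f_+=\iint f_0 .
\]
\end{corollary}

\subsection{Organization of this paper}
The idea is to test the solution against an observable that moves freely, in the spirit of Cook's method and of \cite{TY,Tao,SW}. Classically, such an observable is spread over a ball of radius $\sim t$, with density $\sim t^{-3}$ and momentum gradient of relative size $t$. By conservation of mass alone, the force has $L^1$ norm $O(t^{2-a})$ on this ball. The expectation of the observable therefore changes at the rate $t\cdot t^{-3}\cdot t^{2-a}=t^{-a}$, however concentrated the density is.

Section \ref{sec:comm} proves the quantum form of this $L^1$ bound. Section \ref{sec:quantum} uses it to prove Theorem \ref{thm:states}, and then Theorem \ref{thm:complete} by estimating the flux of mass through the spheres $|x-tP|\sim L$. Section \ref{sec:prelim} collects tools from semi-classical analysis, and Section \ref{sec:limit} proves the remaining results.

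\section{Key uniform commutator estimates}\label{sec:comm}

We decompose the potential into bumps, as in \cite{PRSS,LS}, and bound trace norms by the usual Hilbert--Schmidt factorization \cite{Simon}. For $z\in\R^3$ and $r,\ell>0$, let $\omega(y)=\langle(y-z)/r\rangle^2$. The operator $(1-\ell^2\Delta)^{-1}\omega^{-1}$ has Hilbert--Schmidt norm $C(r/\ell)^{3/2}$. Hence, for an operator with kernel $T(y,y')$,
\begin{equation}\label{eq:factor}
\|T\|_{\FS^1}\ls(r/\ell)^{3/2}\big\|(1-\ell^2\Delta_{y'})\big(T(y,y')\omega(y')\big)\big\|_{L^2(\R^6)} .
\end{equation}

\subsection{Smooth potentials}

\begin{lemma}\label{lem:smooth}
For real or complex $\ph\in\mathcal S(\R^6)$,
\[
\|\Weyl[\ph]\|_{\FL^1}\ls\|\ph\|_*,\qquad\big\|[V,\Weyl[\ph]]\big\|_{\FL^1}\ls\hb\|V\|_{\CA^1}\|\ph\|_* .
\]
Moreover, $\|w_{>r}*\si\|_{\CA^m}\ls_m r^{-a-m}\|\si\|_{L^1}$ for $m\ge0$.
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:factor} with $z=0$, $r=1$ and $\ell=\hb$.

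Conjugation by $e^{ik\cdot y}$ translates the symbol by $\hb k$ in the momentum variable. Differentiating in $k$ and using the unitary invariance of the trace norm, we obtain
\[
\big\|[e^{ik\cdot y},\Weyl[\ph]]\big\|_{\FL^1}\ls\hb|k|\,\|\Weyl[\na_p\ph]\|_{\FL^1}.
\]
Integration against $\widehat V$ gives the second bound.

Finally, $w_{>r}=\sum_{n\ge0}(2^nr)^{-a}\psi(\cdot/2^nr)$ with $\psi=w_{<2}-w_{<1}\in C_c^\infty$. This gives the last bound.
\end{proof}

\subsection{Singular potentials}
For $0<\ell\le1$, let $\CK_\ell$ be the set of self-adjoint operators whose kernels satisfy
\[
|(\ell\na_{y'})^mB(y,y')|\le\ell^{-3}\big\langle(y-y')/\ell\big\rangle^{-8},\qquad m=0,1,2 .
\]
For a suitable constant $C$, we have $\Weyl[\ph]/(C\|\ph\|_*)\in\CK_\hb$, and $\chi(P/L)/C\in\CK_{\hb/L}$ for $L\ge1$.

\begin{lemma}\label{lem:bump}
Let $B\in\CK_\ell$ and let $V$ be real.
\begin{enumerate}
\item[$(i)$] If $V$ is supported in a ball of radius $2r$ with $r\ge\ell$, and $|\na^mV|\le r^{-m}$ for $m\le2$, then $\|[V,B]\|_{\FS^1}\ls(r/\ell)^2$.
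\item[$(ii)$] If $V$ is supported in a ball of radius $2\ell$, then $\|[V,B]\|_{\FS^1}\ls\ell^{-3/2}\|V\|_{L^2}$.
\item[$(iii)$] If $V$ is bounded and $0\le\Gamma\le M$ is trace class, then
\[
|\Tr([V,B]\Gamma)|\ls\ell^{-3/2}\int|V(y)|\,\Gamma(y,y)^{1/2}dy .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the center of the ball, and put $u=(y-y')/\ell$.

For $(i)$, take $T(y,y')=(V(y)-V(y'))B(y,y')$ in \eqref{eq:factor}. On the support of $T$, either $y$ or $y'$ lies in the ball, so $\omega(y')\ls\langle u\rangle^2$. We also have $|V(y)-V(y')|\le|u|\ell/r$, and $|(\ell\na)^mV|\le\ell/r$ for $m=1,2$. The function on the right of \eqref{eq:factor} is therefore bounded by
\[
C\,\frac\ell r\,\ell^{-3}\langle u\rangle^{-5}\big(\one_{|y-z|\le2r}+\one_{|y'-z|\le2r}\big).
\]
Its $L^2$ norm is $O((r/\ell)^{1/2})$, which proves $(i)$.

For $(ii)$, take $T=VB$ and $r=\ell$. The function in \eqref{eq:factor} is now bounded by $C|V(y)|\ell^{-3}\langle u\rangle^{-6}$. The operator $BV$ is the adjoint of $VB$.

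For $(iii)$, write $\Gamma=\sum\lambda_n|v_n\rangle\langle v_n|$ with $(v_n)$ orthonormal. Then
\[
|\Tr([V,B]\Gamma)|\le2\sum_n\lambda_n\int|V||v_n||Bv_n| .
\]
Bessel's inequality gives $\sum\lambda_n|Bv_n(y)|^2\le M\|B(y,\cdot)\|_{L^2}^2\ls\ell^{-3}$, and we conclude by the Cauchy--Schwarz inequality in $n$.
\end{proof}

Set $\nu=\max\{a-\frac43,0\}$. Since $2-2a+2\nu>-1$, we have
\begin{equation}\label{eq:L2}
\big\|w\one_{\ell/N<|y|\le2\ell}\big\|_{L^2}\ls\ell^{3/2-a}N^\nu\qquad(N\ge1).
\end{equation}

\begin{proposition}[Uniform estimate for the singular part]\label{prop:key}
Let $L\ge1$, $\ell=\hb/L$ and $B\in\CK_\ell$. Suppose that $0\le\Gamma\le M$, $\rho_\Gamma\le\si$, $\|\si\|_{L^1}\le M$ and $|w|*\si\in L^\infty$. For $r\ge\ell$,
\begin{equation}\label{eq:key}
\frac1\hb\big|\Trh\big([w_{<r}*\si,B]\Gamma\big)\big|\ls L^2r^{2-a}\Big(1+\frac{\|\si\|_{L^{3/2}}}L\Big)^\nu .
\end{equation}
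If $a=1$ and $r\le\ell$, the left side is $\ls L^2(\ell r)^{1/2}$.
\end{proposition}

\begin{proof}
For any piece $V$ of $w$, Minkowski's inequality and $\|\Gamma\|\le M$ give
\begin{equation}\label{eq:mink}
\frac1\hb\big|\Trh([V*\si,B]\Gamma)\big|\ls L^2\ell^2\sup_z\big\|[V(\cdot-z),B]\big\|_{\FS^1}.
\end{equation}
The last assertion follows from \eqref{eq:mink}, Lemma \ref{lem:bump} $(ii)$ and $\|w_{<r}\|_{L^2}\ls r^{1/2}$.

For \eqref{eq:key}, put $N=1+\|\si\|_{L^{3/2}}/L$ and $r_n=\max\{2^{-n}r,\ell\}$. We decompose
\[
w_{<r}=\sum_{n:\,r_n>\ell}\big(w_{<r_n}-w_{<r_{n+1}}\big)+w_{<\ell}\one_{|y|>\ell/N}+w\one_{|y|\le\ell/N}.
\]
By \eqref{eq:mink} and Lemma \ref{lem:bump} $(i)$, the sum contributes at most $CL^2\sum r_n^{2-a}\ls L^2r^{2-a}$. By \eqref{eq:mink}, Lemma \ref{lem:bump} $(ii)$ and \eqref{eq:L2}, the second term contributes at most $CL^2\ell^{2-a}N^\nu$. By Lemma \ref{lem:bump} $(iii)$ and Young's inequality, the third term contributes at most a constant times
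\[
\frac{L^{3/2}}\hb\int\big(|w|\one_{|y|\le\ell/N}*\si\big)\si^{1/2}\ls\frac{L^{3/2}}\hb\Big(\frac\ell N\Big)^{3-a}\|\si\|_{L^{3/2}}^{3/2}\le L^2\ell^{2-a}N^{a-3/2}.
\]
Since $a-\frac32\le\nu$ and $\ell\le r$, the proof is complete.
\end{proof}

\section{Uniform bounds for the nonlinear Hartree equation}\label{sec:quantum}

In this section we drop the superscript $\hb$.

\subsection{Conservation laws}\label{sec:apriori}
Diagonalizing $\ga_0$ turns \eqref{eq:NLH} into a Hartree equation for one $\ell^2$-valued function in $H^1(\R^3)$. For $a<2$, the nonlinearity is locally Lipschitz on this space, by the Hardy and Sobolev inequalities. The standard theory \cite{BDF,GV,Caz} then gives, for each $\hb$, a unique local solution. It conserves the trace and the energy, and $|w|*\rho\in C_tL^\infty_x$.

For $0\le\ga\le M$ with $\Trh\ga\le M$, the Lieb--Thirring inequality \cite{LiSe} and the Hardy--Littlewood--Sobolev inequality give
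\begin{equation}\label{eq:LT}
\|\rho_\ga\|_{L^{5/3}}^{5/3}\ls\Trh(|P|^2\ga),\qquad\int(|w|*\rho_\ga)\rho_\ga\ls\big(\Trh(|P|^2\ga)\big)^{a/2}.
\end{equation}
Since $a<2$, the solution is global for both signs, and
\begin{equation}\label{eq:apriori}
0\le\ga(t)\le M,\qquad\Trh\big((1+|P|^2)\ga(t)\big)+\|\rho(t)\|_{L^1\cap L^{5/3}}+\|\ga(t)\|_{\FL^2}\ls1 .
\end{equation}

\subsection{The expanding frame}
For $t\ge1$, define
\[
(\Lambda_tv)(x)=(it)^{-3/2}e^{\frac{i|x|^2}{2t\hb}}v(x/t),\qquad(\CF v)(y)=(2\pi\hb)^{-3/2}\int e^{-ix\cdot y/\hb}v(x)\,dx .
\]
Both operators are unitary, and the formula for the free kernel reads $e^{-it|P|^2/2\hb}=\Lambda_te^{i|P|^2/2t\hb}\CF$. Put
\[
\si(t,y)=t^3\rho(t,ty),\qquad A=\na\Psi(t,y),\qquad\Pi=P-A,\qquad\CV(t)=e^{i\Psi(t,y)/\hb}\Lambda_t^*\,\CU_\Phi(t).
\]
Since $e^{i\Psi/\hb}Pe^{-i\Psi/\hb}=\Pi$ and $\Phi(t,ty)=t^{-a}(w*\si)(y)$, we obtain
\begin{equation}\label{eq:frame}
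\CU_\Phi^*\,\CU_D=\CV^*e^{i|\Pi|^2/2t\hb}\CF,\qquad i\hb\partial_t\CV=H\CV,\qquad H=\frac{|\Pi|^2}{2t^2}+W .
\end{equation}
Here
\[
W=t^{-a}w*\si-\partial_t\Psi=\begin{cases}t^{-a}\,w*\si,&a>1,\\ t^{-1}\,w_{<t^{-1/6}}*\si,&a=1.\end{cases}
\]
By \eqref{eq:apriori}, we have $\|\si\|_{L^1}\le M$ and $\|\si\|_{L^{3/2}}\ls t$. For $a=1$, we have $\partial_t\Psi=t^{-1}w_{>t^{-1/6}}*\si$, so Lemma \ref{lem:smooth} gives
\begin{equation}\label{eq:A}
\|A(t)\|_{\CA^0}\ls t^{1/3},\qquad\|A(t)\|_{\CA^1}\ls t^{1/2}.
\end{equation}
For $a>1$, of course, $A=0$.

\subsection{Scattering states (Proof of Theorem \ref{thm:states})}
We prove the main estimate for every operator dominated by $\ga$, because it will also be applied to $\ga^2/M$.

\begin{proposition}\label{prop:cauchy}
Let $0\le\mu_0\le\ga_0$, $\mu=\CU_\Phi\mu_0\,\CU_\Phi^*$ and $\wt\mu=\CU_D^*\mu\,\CU_D$. Then
\[
\big|\big\langle\Wig[\wt\mu(t')-\wt\mu(t)],\ph\big\rangle\big|\ls t^{-\delta}\|\ph\|_*\qquad(1\le t\le t').
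\]
\end{proposition}

\begin{proof}
Normalize $\|\ph\|_*=1$. The operator $B=\CF\Weyl[\ph]\CF^*$ is the Weyl quantization of $(y,\eta)\mapsto\ph(-\eta,y)$. We claim that
\begin{equation}\label{eq:kin}
\frac1\hb\big\|[|\Pi|^2,B]\big\|_{\FL^1}\ls\big(1+\|A\|_{\CA^0}\big)\big(1+\|A\|_{\CA^1}\big).
\end{equation}
Indeed, the commutator is the sum over $k$ of $\Pi_k[\Pi_k,B]$ minus its adjoint, and
\[
\Pi_k[\Pi_k,B]=P_k[P_k,B]-[A_k,P_kB]+i\hb(\partial_kA_k)B-A_k[\Pi_k,B].
\]
The operators $P_kB$, $\hb^{-1}[P_k,B]$ and $\hb^{-1}P_k[P_k,B]$ have Weyl symbols that are bounded in the Schwartz class, uniformly in $\hb$. So \eqref{eq:kin} follows from Lemma \ref{lem:smooth}. Its right side is $O(1)$ if $a>1$, and $O(t^{5/6})$ if $a=1$.

Let $\Gamma=\CV\mu_0\CV^*$. Then $0\le\Gamma\le M$ and $\rho_\Gamma\le\si$. By \eqref{eq:frame},
\[
\langle\Wig[\wt\mu],\ph\rangle=\Trh\big(e^{i|\Pi|^2/2t\hb}Be^{-i|\Pi|^2/2t\hb}\,\Gamma\big).
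\]
This differs from $\Trh(B\Gamma)$ by at most $M(2t\hb)^{-1}\|[|\Pi|^2,B]\|_{\FL^1}\ls t^{-\delta}$. It therefore suffices to show that
\[
\frac d{dt}\Trh(B\Gamma)=\frac i\hb\Trh\big([H,B]\Gamma\big)=O(t^{-1-\delta}).
\]
The kinetic term in $H$ is covered by \eqref{eq:kin}. For the potential term we distinguish two cases.

If $a>1$, write $w=w_{>1}+w_{<1}$. Lemma \ref{lem:smooth}, and \eqref{eq:key} with $L=r=1$, give the bound $t^{-a}(1+t^\nu)\ls t^{-1-\delta}$.

If $a=1$, apply Proposition \ref{prop:key} with $L=1$ and $r=t^{-1/6}$. Whether $r\ge\hb$ or $r\le\hb$, we obtain the bound $t^{-1}r^{1/2}=t^{-13/12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:states}]
Fix $\hb$ and $v\in\mathcal S(\R^3)$. By \eqref{eq:A}, we have $\||\Pi|^2v\|_{L^2}\ls_vt^{2/3}$. Hence $e^{i|\Pi|^2/2t\hb}v\to v$.

Next we show that $\|Wv\|_{L^2}\ls_vt^{-1-\delta}$. For $a=1$, this follows from $\|w_{<r}*\si\|_{L^2}\ls r^{1/2}$. For $a>1$, we use $\|w_{>1}*\si\|_{L^\infty}\ls1$ together with \eqref{eq:L2} and Young's inequality, which give
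\[
\|w_{<1}*\si\|_{L^2}\ls\big\|w\one_{1/t<|y|\le2}\big\|_{L^2}+\big\|w\one_{|y|\le1/t}\big\|_{L^{6/5}}\|\si\|_{L^{3/2}}\ls t^\nu+t^{a-3/2}\ls t^\nu .
\]

Thus $\|\partial_t\CV^*v\|_{L^2}=\hb^{-1}\|Hv\|_{L^2}$ is integrable on $[1,\infty)$. By \eqref{eq:frame} and density, $\Omega$ exists. It follows that $\wt\ga(t)\to\Omega^*\ga_0\Omega$ in the weak operator topology. Since $\Weyl[\ph]$ is trace class, we may let $t'\to\infty$ in Proposition \ref{prop:cauchy}, and this gives \eqref{eq:rate}.
\end{proof}

\subsection{Asymptotic completeness (Proof of Theorem \ref{thm:complete})}
Now $\kappa=1$ and $a>1$. The pseudo-conformal identity \cite{GV,Caz} states that
\[
\frac d{dt}\Big\{\Trh\big(|x-tP|^2\ga\big)+t^2\int(w*\rho)\rho\Big\}=(2-a)\,t\int(w*\rho)\rho .
\]
By Gronwall's inequality, the quantity in braces is $O(\langle t\rangle^{2-a})$. Together with \eqref{eq:LT}, applied to $\Gamma=\CV\ga_0\CV^*$, this gives for $t\ge1$
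\begin{equation}\label{eq:pc}
\Trh(|P|^2\Gamma)\ls t^{2-a},\qquad\int(w*\si)\si\ls1,\qquad\|\si\|_{L^{3/2}}\ls t^{1-a/2}.
\end{equation}

For $L\ge1$, let $m_L(t)=\Trh\big((1-\chi(x/L))\wt\ga(t)\big)$. Then
\begin{equation}\label{eq:cheb}
m_L(t)\ls L^{-2}\langle t\rangle^{2-a}\qquad(t\ge0).
\end{equation}
For $t\ge1$, \eqref{eq:frame} shows that $m_L=\Trh((1-B)\Gamma)$, where $B=\chi(P/L)$.

\begin{lemma}[Flux estimate]\label{lem:flux}
For $t\ge1$ and $L\ge1$,
\[
|m_L'(t)|\ls t^{-a}\min\Big\{\frac1\hb,\ L^{\frac a{3-a}}\Big(1+\frac{t^{1-a/2}}L\Big)^\nu\Big\}.
\]
\end{lemma}

\begin{proof}
Since $B$ commutes with $|P|^2$, we have $|m_L'|=t^{-a}\hb^{-1}|\Trh([w*\si,B]\Gamma)|$. Put $\ell=\hb/L$. The kernel of $B$ is $\ell^{-3}\check\chi((y-y')/\ell)$, where $\check\chi$ is an even Schwartz function. Moreover, $(2\pi\hb)^3|\Gamma(y,y')|\le\frac12(\si(y)+\si(y'))$. Hence, for bounded $V$,
\begin{equation}\label{eq:diff}
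\big|\Trh([V,B]\Gamma)\big|\le\iint|\check\chi(u)|\,|V(y+\ell u)-V(y)|\,\si(y)\,dy\,du .
\end{equation}
Since $\widehat w\ge0$, for every $e\in\R^3$ we have
\begin{equation}\label{eq:posdef}
\int(w*\si)(y+e)\,\si(y)\,dy\le\int(w*\si)\si\ls1 .
\end{equation}
Taking $V=w*\si$ in \eqref{eq:diff}, we obtain $|m_L'|\ls t^{-a}\hb^{-1}$.

For the second bound, choose $r=L^{-3/(3-a)}$, so that
\[
\frac1{Lr}=L^2r^{2-a}=L^{\frac a{3-a}}.
\]
If $r<\ell$, then $\hb^{-1}\le(Lr)^{-1}$, and the first bound suffices.

If $r\ge\ell$, split $w=w_{>r}+w_{<r}$. We have $|\na w_{>r}|\ls r^{-1}w$. So \eqref{eq:diff}, the fundamental theorem of calculus and \eqref{eq:posdef} give
\[
\frac1\hb\big|\Trh([w_{>r}*\si,B]\Gamma)\big|\ls\frac\ell{\hb r}=\frac1{Lr}.
\]
The contribution of $w_{<r}$ is bounded by \eqref{eq:key} and \eqref{eq:pc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
$(i)$ Use \eqref{eq:cheb} up to a time $T\ge1$, and Lemma \ref{lem:flux} afterwards. This gives
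\[
\sup_{t\ge0}m_L(t)\ls L^{-2}T^{2-a}+\hb^{-1}T^{1-a}.
\]
For fixed $\hb$, it follows that $\sup_tm_L(t)\to0$ as $L\to\infty$.

Let $K=\chi(x/L)\chi(P/L)$. By \eqref{eq:apriori}, we have $\|\wt\ga^{1/2}(1-K)\|_{\FL^2}\ls m_L^{1/2}+L^{-1}$. The same bound then holds for $\|\wt\ga-K^*\wt\ga K\|_{\FL^1}$. Since $K$ is Hilbert--Schmidt and $\wt\ga(t)$ converges in the weak operator topology, $K^*\wt\ga(t)K$ converges in trace norm. Hence so does $\wt\ga(t)$.

$(ii)$ Choose $T=L^{(6-a)/(3-a)}$. Then
\[
L^{-2}T^{2-a}=T^{1-a}L^{\frac a{3-a}}=L^{-\theta}\le1 .
\]
In particular, $1+t^{1-a/2}/L\le2(t/T)^{1/2}$ for $t\ge T$. Since $a-\frac\nu2>1$, \eqref{eq:cheb} and Lemma \ref{lem:flux} give
\[
\sup_{t\ge0}m_L(t)\ls L^{-2}T^{2-a}+L^{\frac a{3-a}}\int_T^\infty t^{-a}(t/T)^{\nu/2}dt\ls L^{-\theta}.
\]
This proves \eqref{eq:tight}.

For $t\ge1$, we have $\si\le2\rho_{B\Gamma B}+2\rho_{(1-B)\Gamma(1-B)}$. The first density is at most $CL^3$, because $\Gamma\le M$. The second has integral at most $m_L$. Therefore
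\[
\int_{\{\si>4CL^3\}}\si\le4m_L\ls L^{-\theta}.
\]
Summing over dyadic $L$, we find that $\|\si(t)\|_{L^\alpha}\ls_\alpha1$ for $\alpha<1+\frac\theta3$. This is \eqref{eq:decay} for $t\ge1$. For $t\le1$, use \eqref{eq:apriori} and $\theta<2$.
\end{proof}

\section{Preliminaries for semi-classical analysis}\label{sec:prelim}

We use the following standard facts \cite[Chapter 4]{Zw}. For $\ph,\psi\in\mathcal S(\R^6)$, the operator norm of $\Weyl[\ph]$ is bounded uniformly in $\hb$. With errors measured in $\FL^2$,
\begin{align}
\Weyl[\ph]\Weyl[\psi]&=\Weyl[\ph\psi]+O(\hb),\label{eq:product}\\
\tfrac i\hb\big[\tfrac12|P|^2+V,\Weyl[\ph]\big]&=\Weyl[p\cdot\na_q\ph-\na V\cdot\na_p\ph]+O\big(\hb\|\na^2V\|_{L^\infty}\big),\label{eq:bracket}\\
\CU_D(t)\Weyl[\ph]\,\CU_D(t)^*&=\Weyl\big[\ph\circ(\CD_t^\hb)^{-1}\big]+O\big(\hb\|\na^2\Psi^\hb(t)\|_{L^\infty}\big).\label{eq:egorov}
\end{align}
Here $\CD_t^\hb$ is the map $\CD_t$ formed with $\Psi^\hb$. The last two formulas follow by expanding $V(x)-V(x')$, respectively $\Psi^\hb(p)-\Psi^\hb(p')$, around the midpoint in the kernel, respectively its Fourier transform.

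\begin{lemma}\label{lem:weak}
Let $\hb_j\to0$, $0\le\ga_j\le M$ and $\Tr_{\hb_j}((1+|P|^2)\ga_j)\le C$. Suppose that $\Wig[\ga_j]\wk u$ in $L^2$.
\begin{enumerate}
\item[$(i)$] We have $0\le u\le M$ and $\iint(1+|p|^2)u\le C$. Moreover, $\rho_{\ga_j}\wk\rho_u$ in $L^{5/3}$.
\item[$(ii)$] If $\Wig[\ga_j]\to u$ strongly, then $\Wig[\ga_j^2]\wk u^2$.
\item[$(iii)$] If $\Wig[\ga_j^2]\wk u^2$, then $\Wig\big[\ga_j\Weyl[\ph]\big]\to\ph u$ strongly in $L^2$ for every $\ph\in\mathcal S(\R^6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is classical \cite[Section III]{LP}. Let $G^\hb(z)=(\pi\hb)^{-3}e^{-|z|^2/\hb}$. The Husimi transforms $G^{\hb_j}*\Wig[\ga_j]$ take values in $[0,M]$ and converge weakly to $u$. Their integrals against $1+|p|^2$ are at most $C+O(\hb_j)$. Their spatial densities are mollifications of $\rho_{\ga_j}$, which is bounded in $L^{5/3}$ by \eqref{eq:LT}. This gives $(i)$.

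Let $B=\Weyl[\ph]$. By \eqref{eq:product}, we have $\Wig[\ga_jB]\wk\ph u$ in $L^2$. In case $(ii)$, it follows that
\[
\langle\Wig[\ga_j^2],\ph\rangle=\langle\Wig[\ga_j],\Wig[\ga_jB]\rangle\to\iint u^2\ph .
\]
In case $(iii)$, we have $\|\Wig[\ga_jB]\|_{L^2}^2=\Tr_{\hb_j}(\ga_j^2B^2)\to\iint u^2\ph^2$. Convergence of the norms upgrades the weak convergence to strong convergence.
\end{proof}

\section{Semi-classical limit of scattering states}\label{sec:limit}

We abbreviate the superscript $\hb_j$ to $j$.

\subsection{Weak convergence: Proof of Theorem \ref{thm:limit}}

\begin{proposition}\label{prop:limit}
In the setting of Theorem \ref{thm:limit}, let $0\le\mu_0^j\le\ga_0^j$, and define $\mu^j$ and $\wt\mu^j$ as in Proposition \ref{prop:cauchy}. Along a subsequence, $\Wig[\ga^j(t)]\wk f(t)$ and $\Wig[\mu^j(t)]\wk u(t)$, locally uniformly in $t$. The function $f$ is a solution of \eqref{eq:V}, and $u$ is a bounded, weakly continuous solution of
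\begin{equation}\label{eq:linear}
\partial_tu+p\cdot\na_qu-\na(w*\rho_f)\cdot\na_pu=0 .
\end{equation}
Moreover, for every $\ph\in L^2(\R^6)$,
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\big|\big\langle\Wig[\wt\mu^j(t)]-u(t)\circ\CD_t,\ph\big\rangle\big|\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u^j=\Wig[\mu^j]$, $\ph\in C_c^\infty(\R^6)$ and $\hb_j\le r\le1$. We apply \eqref{eq:bracket} to $w_{>r}*\rho^j$. To $w_{<r}*\rho^j$ we apply \eqref{eq:key}, with $L=1$ and $\si=\rho^j$. By \eqref{eq:apriori}, we obtain, uniformly in $t$,
\begin{equation}\label{eq:weakform}
\frac d{dt}\langle u^j,\ph\rangle=\big\langle u^j,\ p\cdot\na_q\ph-\na(w_{>r}*\rho^j)\cdot\na_p\ph\big\rangle+O_{\ph,r}(\hb_j)+O_\ph(r^{2-a}).
\end{equation}
This includes the case $\mu=\ga$.

With $r=1$, \eqref{eq:weakform} shows that the functions $\langle u^j,\ph\rangle$ are uniformly Lipschitz. The Arzel\`a--Ascoli theorem and a diagonal argument then provide the limits $f$ and $u$. They obey the bounds of Lemma \ref{lem:weak} $(i)$, and $\rho^j(t)\wk\rho_f(t)$ for every $t$.

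The densities are bounded in $L^1$, and $w_{>r}$ and its derivatives are continuous and vanish at infinity. Hence, for every $t$ and $r>0$,
\begin{equation}\label{eq:fields}
\na^m(w_{>r}*\rho^j)\to\na^m(w_{>r}*\rho_f)\quad\text{boundedly and locally uniformly.}
\end{equation}
Integrate \eqref{eq:weakform} in time, and let first $j\to\infty$ and then $r\to0$. Since $\|\na w_{<r}*\rho_f\|_{L^1}\ls r^{2-a}$, we obtain \eqref{eq:linear}. The case $\mu=\ga$ gives \eqref{eq:V}.

Fix $T\ge1$. By \eqref{eq:Psi}, \eqref{eq:fields} and dominated convergence, $\na\Psi^j\to\na\Psi$ locally uniformly on $[0,T]\times\R^3$. So $\ph\circ(\CD_t^j)^{-1}\to\ph\circ\CD_t^{-1}$ in $L^2$, uniformly for $t\le T$, and the limits form a compact subset of $L^2$. By \eqref{eq:egorov} and \eqref{eq:A}, this proves \eqref{eq:unif} with the supremum restricted to $[0,T]$.

Passing to the limit in Proposition \ref{prop:cauchy}, we now find that
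\begin{equation}\label{eq:cauchycl}
\big|\big\langle u(t')\circ\CD_{t'}-u(t)\circ\CD_t,\ph\big\rangle\big|\ls t^{-\delta}\|\ph\|_*\qquad(1\le t\le t').
\end{equation}
Thus, for $t\ge T$, both terms in \eqref{eq:unif} stay within $CT^{-\delta}\|\ph\|_*$ of their values at time $T$. Letting $T\to\infty$ proves \eqref{eq:unif} for $\ph\in C_c^\infty$. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take $\mu=\ga$ in Proposition \ref{prop:limit}. The profile $g(t)$ is bounded in $L^1\cap L^\infty$. By \eqref{eq:cauchycl}, it has a weak limit $f_+$, and $(i)$ follows. For fixed $j$, we may let $t\to\infty$ in \eqref{eq:unif} by Theorem \ref{thm:states}. This gives $(ii)$.

For $(iii)$, apply Lemma \ref{lem:weak} $(i)$ to $\wt\ga^j(t)$, which has the same kinetic energy as $\ga^j(t)$. By \eqref{eq:tight}, the spatial densities are tight. Hence
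\[
\iint g(t)=\lim_j\Tr_{\hb_j}\ga_0^j=\iint f_0,\qquad\iint_{|q|\ge L}g(t)\ls L^{-\theta},\qquad\iint|p|^2g(t)\ls1 .
\]
Since $0\le g\le M$, the family $g(t)$ is tight in both $L^1$ and $L^2$. So its weak limit has the same mass, and the convergence is strong in $H^{-1}$ by Rellich's theorem. Finally, \eqref{eq:decay} is preserved under weak limits.
\end{proof}

\subsection{The classical wave map for $a=1$}\label{sec:classical}
We use the following theorem of DiPerna and Lions \cite{DL}. Let $b\in L^\infty_tW^{1,1}_{\rm loc}$ be divergence-free, with $b/(1+|z|)\in L^\infty_t(L^1+L^\infty)$. Then $b$ has a flow $Z_t$ whose trajectories are absolutely continuous integral curves for a.e.\ initial point. Each $Z_t$ preserves Lebesgue measure and is invertible up to null sets. Every bounded, weakly continuous solution of $\partial_tu+b\cdot\na u=0$ equals $u(0)\circ Z_t^{-1}$. This theory was used for semi-classical limits on bounded time intervals in \cite{FLP}.

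Let $f$ be a solution of \eqref{eq:V} with $a=1$. Then $\rho_f\in L^\infty_t(L^1\cap L^{5/3})$, so $\na^2\Phi\in L^\infty_tL^{5/3}$ and $\na\Phi\in L^\infty_tL^{15/4}$. In particular, $\na\Phi(q)/(1+|p|)\in L^\infty_tL^{15/4}(\R^6)$. The theorem therefore applies to the field $(p,-\na\Phi)$. We write $Z_t=(X,V)$ for its flow, and put $\wt Z_t=\CD_t^{-1}\circ Z_t$.

\begin{proposition}\label{prop:wave}
There is a measurable set $E\subset\R^6$ and, up to null sets, a measure-preserving bijection $Z_+:E\to\R^6$ such that
\[
\wt Z_t\to Z_+\ \text{ a.e.\ on }E,\qquad|\wt Z_t|\to\infty\ \text{ a.e.\ on }\R^6\setminus E .
\]
If $\kappa=1$ and $\rho_f(t)$ is radial for all $t$, then $\R^6\setminus E$ is a null set.
\end{proposition}

\begin{proof}
Define $\si$, $A$ and $W$ from $\rho_f$ as in Section \ref{sec:quantum}. The bounds \eqref{eq:A} still hold. For $t\ge1$, put
\[
y=X/t,\qquad\xi=tV-X,\qquad\eta=\xi+A(t,y),\qquad\zeta_t=(y,\eta).
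\]
The map $z\mapsto\zeta_t(z)$ preserves measure, and
\begin{equation}\label{eq:ode}
\dot y=\frac\xi{t^2},\qquad\dot\xi=-\frac1t\na(w*\si)(y),\qquad\dot\eta=-\na W(t,y)+\frac1{t^2}(\xi\cdot\na)A(t,y).
\end{equation}

\textbf{(Step 1. Dichotomy)} We have $\|\na W\|_{L^1}\ls t^{-7/6}$ and $|\xi|\ls|\eta|+t^{1/3}$. By \eqref{eq:A} and \eqref{eq:ode}, for $R\ge1$,
\begin{equation}\label{eq:cook}
\int\one_{|\zeta_t|\le R}\,|\dot\zeta_t|\,dz\ls R^3t^{-7/6}+R^6t^{-3/2}(R+t^{1/3})\ls R^7t^{-7/6}.
\end{equation}
Taking $R=t^{1/50}$ and integrating in time, we see that for a.e.\ $z$,
\[
\int_1^\infty\one_{|\zeta_t|\le t^{1/50}}\,|\dot\zeta_t|\,dt<\infty .
\]
Suppose that such a trajectory has $|\zeta_t|\le\frac12t^{1/50}$ at some time beyond which this integral is less than $\frac12$. Then it stays in the region $|\zeta_t|\le t^{1/50}$ and has finite length there. Consequently, for a.e.\ $z$,
\begin{equation}\label{eq:dichotomy}
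\text{either }\zeta_t\text{ converges, or }|\zeta_t|>\tfrac12t^{1/50}\text{ for all large }t .
\end{equation}
Let $E$ be the set where the first alternative holds, and let $\zeta_\infty=(y_\infty,\eta_\infty)$ be the limit.

Since $V=y+\xi/t$, we have
\[
\wt Z_t-(-\eta,y)=\big(A(t,y)-A(t,V),\ \xi/t\big).
\]
If either $\wt Z_t$ or $\zeta_t$ is bounded along a sequence of times, then $|\xi|\ls t^{1/3}$ along that sequence. By \eqref{eq:A}, the difference above is then $O(t^{-1/6})$. Hence $\wt Z_t\to Z_+:=(-\eta_\infty,y_\infty)$ on $E$, and $|\wt Z_t|\to\infty$ a.e.\ off $E$.

\textbf{(Step 2. Measure preservation)} Let $\ph\in C_c^\infty(\R^6)$. By \eqref{eq:cook}, $\|\partial_t(\ph\circ\zeta_t)\|_{L^1}$ is integrable in time. So $\ph\circ\zeta_t$ converges in $L^1$, and its limit is $\one_E\,\ph\circ\zeta_\infty$ by Step 1. Hence $\int_E\ph\circ\zeta_\infty=\int\ph$. That is, $Z_+$ pushes the Lebesgue measure on $E$ forward to the Lebesgue measure on $\R^6$.

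\textbf{(Step 3. Injectivity)} We use maximal functions, as in \cite{CDL}. Let $G(t,\cdot)$ be the Hardy--Littlewood maximal function of $|\na^2(w*\si)|$. For $y,y'$ outside a null set,
\[
|\na(w*\si)(y)-\na(w*\si)(y')|\ls|y-y'|\big(G(t,y)+G(t,y')\big).
\]
By the maximal and Calder\'on--Zygmund inequalities, $\|G\|_{L^{6/5}}\ls\|\si\|_{L^{6/5}}\ls t^{1/2}$. So, for every $R$,
\[
\int_1^\infty\!\!\int\one_{|\zeta_t|\le R}\,t^{-2}G(t,y)\,dz\,dt<\infty .
\]
Remove a null set from $E$. We may then assume that every trajectory starting in $E$ has $\int_1^\infty t^{-2}G(t,y(t))\,dt<\infty$ and avoids the exceptional sets for a.e.\ $t$. We may also assume that $Z_n$ is injective on $E$ for every integer $n$.

Suppose that $z,z'\in E$ have the same limit $\zeta_\infty$. Since $|\xi|+|\xi'|\ls t^{1/3}$, the first equation in \eqref{eq:ode} gives $|y-y'|\ls t^{-2/3}$. By \eqref{eq:A},
\[
|\xi-\xi'|\le|\eta-\eta'|+Ct^{1/2}|y-y'|\to0 .
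\]
Let $d(t)=\sup_{s\ge t}|\xi(s)-\xi'(s)|$. Integrating the first two equations in \eqref{eq:ode} from infinity, we obtain $|y(t)-y'(t)|\le d(t)/t$ and
\[
d(t)\ls d(t)\int_t^\infty s^{-2}\big(G(s,y(s))+G(s,y'(s))\big)ds .
\]
The integral tends to zero, so $d(t)=0$ for large $t$. Then $Z_n(z)=Z_n(z')$ for large $n$, and $z=z'$. An injective Borel map has a Borel image and a Borel inverse. Together with Step 2, this proves the first assertion.

\textbf{(Step 4. Radial repulsive case)} For a.e.\ $z$, the angular momentum $J=|X\times V|$ is a positive constant. The radius $R=|X|$ then satisfies $\ddot R\ge J^2R^{-3}$. Thus $R$ is convex and cannot be non-increasing for all time, so $R\ge ct$ for large $t$.

By Newton's theorem, $|\na\Phi(x)|\ls|x|^{-2}$. Hence $|\dot\xi|\ls t^{-1}$ and $|\xi|\ls\log t$ for large $t$, and $y$ converges to a nonzero limit. Since $\|\Delta w_{>r}\|_{L^1}$ does not depend on $r$, Newton's theorem also gives $|A(t,y)|\ls|y|^{-2}\log t$. So $|\zeta_t|\ls\log t$, and $z\in E$ by \eqref{eq:dichotomy}.
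\end{proof}

\subsection{Strong convergence: Proof of Theorem \ref{thm:strong}}
We have $g(t)=f_0\circ\wt Z_t^{-1}$. By Proposition \ref{prop:wave} and dominated convergence, for $k=1,2$ and $\ph\in C_c^\infty(\R^6)$,
\[
\int g(t)^k\ph=\int f_0^k\;\ph\circ\wt Z_t\ \longrightarrow\ \int_Ef_0^k\;\ph\circ Z_+=\int(f_0\circ Z_+^{-1})^k\ph .
\]
Therefore $f_+=f_0\circ Z_+^{-1}$ and $g(t)^2\wk f_+^2$, which implies that $g(t)\to f_+$ in $L^2_{\rm loc}$. At finite times, $g$ is weakly continuous with constant $L^2$ norm. Hence $g$ is continuous from $[0,\infty]$ to $L^2_{\rm loc}$.

Now apply Proposition \ref{prop:limit} to $\mu_0^j=(\ga_0^j)^2/M$. By Lemma \ref{lem:weak} $(ii)$, every limit $u$ has $u(0)=f_0^2/M$. By uniqueness for \eqref{eq:linear}, we get $u=f^2/M$, so no further subsequence is needed. Consequently, for any finite times $t_j\to t_*\in[0,\infty]$, \eqref{eq:unif} gives
\begin{equation}\label{eq:both}
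\Wig[\wt\ga^j(t_j)]\wk g(t_*),\qquad\Wig[\wt\ga^j(t_j)^2]\wk g(t_*)^2 .
\end{equation}
By Lemma \ref{lem:weak} $(iii)$, $\Wig\big[\wt\ga^j(t_j)\Weyl[\ph]\big]\to\ph g(t_*)$ in $L^2$. We also have $\ph g(t_j)\to\ph g(t_*)$ in $L^2$. The same argument applies along any subsequence, and $[0,\infty]$ is compact. This proves $(i)$ with the supremum taken over finite times. For fixed $j$, weak lower semicontinuity of the norm as $t\to\infty$ extends the bound to $t=\infty$.

For $(ii)$, note that $\iint f_+=\int_Ef_0$. So the hypothesis means that $f_0=0$ a.e.\ outside $E$. Then $\|g(t)\|_{L^2}=\|f_0\|_{L^2}$ for all $t\in[0,\infty]$, and $g$ is continuous from $[0,\infty]$ to $L^2$. On the other hand,
\[
\|\Wig[\wt\ga^j(t_j)]\|_{L^2}=\|\Wig[\ga_0^j]\|_{L^2}\to\|f_0\|_{L^2}.
\]
Hence the first convergence in \eqref{eq:both} is strong, and we conclude as in $(i)$.

Finally, if the data commute with rotations, then $\rho^j(t)$ is radial by uniqueness for \eqref{eq:NLH}, and so is $\rho_f(t)$. When $\kappa=1$, the set $E$ then has full measure by Proposition \ref{prop:wave}. \qed

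\subsection{Scattering for the Vlasov equation: Proof of Corollary \ref{cor:vlasov}}
Let $\ga_0^\hb=\Weyl[G^\hb*f_0]$ be the Toeplitz quantization of $f_0$. It satisfies $0\le\ga_0^\hb\le\|f_0\|_{L^\infty}$ and
\[
\Trh\big((1+|x|^2+|P|^2)\ga_0^\hb\big)=\iint(1+3\hb+|q|^2+|p|^2)f_0 .
\]
Moreover, $\Wig[\ga_0^\hb]=G^\hb*f_0\to f_0$ in $L^2$. The corollary follows from Theorem \ref{thm:limit} $(iii)$. \qed

\end{document}
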